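\documentclass[10pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\es}{\emptyset}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{\textbf{The Farrell--Zdravkovska problem up to torus cusps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that every closed flat manifold with holonomy of odd order is a cusp cross section of an arithmetic hyperbolic manifold whose other cusps are all tori. The $\eta$--invariant rules this out in general for orientable hyperbolic manifolds. For arbitrary holonomy, we realize any prescribed even number of copies of the flat manifold, again with only tori besides.
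\end{abstract}

\section{Introduction}

Farrell and Zdravkovska \cite{FZ} conjectured that every closed flat $n$--manifold $N$ is the cusp cross section of a one-cusped hyperbolic $(n+1)$--manifold. Long and Reid \cite{LR1} used the $\eta$--invariant to disprove this for orientable hyperbolic manifolds. They also realized every $N$ as one of the cusps of an arithmetic orbifold \cite{LR2}, and McReynolds \cite{McR} replaced the orbifold by a manifold. These constructions pass to finite covers, and they control neither the number of lifts of $N$ nor the other cusps.

Other cusps cannot be avoided in the arithmetic setting, as Stover \cite{Sto} proved that there are no one-cusped arithmetic hyperbolic orbifolds in dimension $30$ or more. The most one can ask in general is that they be of the simplest kind.

\begin{ques}
Is there an arithmetic hyperbolic manifold with one cusp of cross section $N$ and all other cross sections tori?
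\end{ques}

\begin{ques}
For which $k$ is there such a manifold with $k$ cusps of cross section $N$?
\end{ques}

Call $N$ \emph{rational} if, after scaling, its inner product is integer valued on its lattice of translations. Every cusp cross section of an arithmetic hyperbolic manifold is rational. Our main result is the following.

\begin{thm}\label{Main}
Let $N$ be a closed rational flat $n$--manifold with $n\ge2$, and let $k\ge1$. Suppose that the holonomy group of $N$ has odd order or that $k$ is even. Then there is a connected arithmetic hyperbolic $(n+1)$--manifold $M$ such that $k$ of its cusp cross sections are similar to $N$ and all the others are tori. If $k$ is even and $N$ is orientable, then $M$ can be taken orientable.
\end{thm}

\begin{cor}\label{Odd}
Question 1 has a positive answer for every closed flat manifold with holonomy of odd order.
\end{cor}

The corollary applies to the flat $3$--manifold with holonomy $\Z/3\Z$, for which the Long--Reid obstruction excludes every orientable $M$. It also applies when $b_1(N)=0$, and then $N$ has no embedded flat hypersurface along which to cut and paste. The extra control costs nothing in the choice of commensurability class or cusp shape. In particular, we strengthen McReynolds' solution \cite{McR} of Nimershiem's density conjecture \cite{Nim}.

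\begin{cor}\label{Dense}
Fix the diffeomorphism type of $N$, and let $k$ be as in Theorem \ref{Main}. Every commensurability class of arithmetic hyperbolic manifolds in which $N$ occurs as a cusp cross section contains a manifold whose cross sections are $k$ copies of $N$ and tori. The similarity classes realized on $N$ by these manifolds are dense in the space of flat similarity classes.
\end{cor}

The classes in which a given $N$ occurs were determined by McCoy and Sell \cite{MS}; see also \cite{GMS}. In dimension four, explicit polytopes give stronger control of the whole set of cusps in particular cases \cite{KM,FKS}.

The proof is a hyperbolization in the spirit of Charney--Davis \cite{CD}, whose procedure was applied to flat manifolds of diagonal type in \cite{BRR}. To allow arbitrary holonomy, we tile $N$ by zonotopes, using de Bruijn's multigrids \cite{dB}. We replace each zonotope by a hyperbolic manifold with corners of one dimension more, working upward from the vertices and using Scott's form of subgroup separability \cite{Sco}. Each step creates unwanted cusps. We make their number highly divisible in a Burnside ring, and then permute them from tile to tile so that they close up as tori. The parity of $k$ matters only at the vertices, which are replaced by geodesic lines.

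\section{Preliminaries}

\paragraph{Notation.} Write $N=V/\pi$ with $V=\R^n$. Let $L<\pi$ be the lattice of translations and $F=\pi/L$ the holonomy group. We scale so that the inner product is integral on $L$.

\paragraph{2.1. The groups.} Give $V\oplus\R^2$ the form
\[ \langle (x,a,b),(x',a',b')\rangle=x\cdot x'-ab'-a'b. \]
Let $\Hy$ be a sheet of the hyperboloid $\langle y,y\rangle=-1$, and let $\Ga$ be the group of isometries of $L\oplus\Z^2$ that preserve $\Hy$. This arithmetic lattice contains $F$ and the reflection $r$ exchanging $a$ and $b$. We use the following theorem of Bergeron, Haglund and Wise \cite{BHW}.

\begin{thm}\label{Retract}
There is a finite index subgroup $\Ga_0<\Ga$ such that every geometrically finite subgroup of $\Ga_0$ is a retract of a finite index subgroup of $\Ga_0$.
\end{thm}

The property passes to finite index subgroups, so we take $\Ga_0$ normal in $\Ga$ and trivial modulo $3$. Then $\Ga_0$ is torsion free and preserves orientation, and its parabolic elements are unipotent. Put
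\[ G=\Ga_0\rtimes\langle\tau\rangle, \]
where $\tau$ has order four and acts as $r$. Thus $G$ acts on $\Hy$ with kernel $\langle\tau^2\rangle$. The reason for the order four will appear in Proposition \ref{Selberg}. The group $F$ acts on $G$, conjugating $\Ga_0$ and fixing $\tau$. Everything below also holds with $G=\Ga_0$, and we make that choice when $k$ is even.

For a rational subspace $E\subset V$, let $\Hy_E=\Hy\cap(E\oplus\R^2)$, and let $\overline\Hy_E$ be its closed ball compactification. Let $G_E$ be the subgroup of $G$ fixing $E^\perp\subset V$ pointwise. When $E\ne0$, it acts on $\Hy_E$ with finite covolume.

\paragraph{2.2. Coordinates at a cusp.} A primitive isotropic vector $\xi\in L\oplus\Z^2$ representing a point at infinity of $\Hy_E$ gives upper half-space coordinates
\[ (a,w,t)\in\R^{\dim E}\times E^\perp\times(0,\infty) \]
on $\Hy$. Here $t=1/|\langle y,\xi\rangle|$, and $w$ is $t$ times the $E^\perp$--component of $y$. The horoballs $t\ge2$ at distinct points are disjoint. Nearest point projection to $\Hy_E$ is $(a,w,t)\mapsto(a,0,\sqrt{|w|^2+t^2})$. Translation of $w$ by $u\in E^\perp$ is, for the appropriate sign of $\xi$, the map
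\[ y\longmapsto y-\langle y,\xi\rangle u+\langle y,u\rangle\xi-\tfrac12\langle u,u\rangle\langle y,\xi\rangle\xi. \]
It lies in $\Ga$ if $u\in2L$, and hence in $\Ga_0$ if $u$ belongs to $L_0=2[\Ga:\Ga_0]L$.

\paragraph{2.3. $E$--spaces.} An \emph{$E$--space} is a locally compact Hausdorff space with a principal $G_E$--bundle and an equivariant, locally injective developing map from the bundle to $\overline\Hy_E$. Points that develop to the sphere are \emph{ideal}. An \emph{$E$--manifold} is an $E$--space whose developing map is a local homeomorphism.

For $E\subset E'$, a \emph{morphism} from an $E$--space to an $E'$--space is a $G_E$--equivariant bundle map commuting with the developing maps. An element $f\in F$ will always act from $E$--spaces to $fE$--spaces by bundle maps that intertwine the group actions and developing maps with $f$.

A \emph{toral cusp} $A\times[h,\infty)$, with $h\ge2$, is the quotient of a horoball $t\ge h$ of $\Hy_E$ by a subgroup of $\Ga_0\cap G_E$ acting cocompactly on its horosphere. When $E=0$ it is a ray. An $E$--manifold is \emph{finite} if it is the union of a compact set and finitely many disjoint toral cusps. The non-ideal points of a connected finite $E$--manifold form a complete manifold $\Hy_E/\La$ with $\La<G_E$. The group $\La$ is geometrically finite \cite{Bow}, and its parabolic elements lie in $\Ga_0$.

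Let $E\subset E'$, and let $C$ be a closed polyhedral cone in $E'\cap E^\perp$. The points of $\overline\Hy_{E'}$ whose $E^\perp$--component lies in $C$ project to $\overline\Hy_E$. Pulling this projection back over an $E$--space $Y$ gives an $E'$--space, the \emph{tube} $Y\ltimes C$. The map $Y\ltimes C\to Y$ is proper, and is bijective over the ideal points. Therefore, if the set of ideal points of $Y$ is compact, the tubes over its neighborhoods form a neighborhood basis for it in $Y\ltimes C$.

\paragraph{2.4. Labels and zonotopes.} Choose generators $\la_1,\dots,\la_\ell$ of $\mathrm{Hom}(L,\Z)$ and positive rationals $b_i$ such that $x\cdot x=\sum b_i\la_i(x)^2$. To find them, subtract from $x\cdot x$ a small multiple of the sum of the squares of a basis, and diagonalize the remainder over $\Q$.

The set of \emph{labels} is the $F$--set $D=F\times\{1,\dots,\ell\}$. For $d=(g,i)$, put $\la_d=\la_i\circ g^{-1}$, and define $v_d\in V$ by $v_d\cdot x=b_i\la_d(x)$. For $z\in\R^D$, put $v(z)=\sum z_dv_d$. We identify a subset of $D$ with its indicator vector. Then $fv_d=v_{fd}$, and
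\begin{equation}\label{Scalar}
\sum_{d\in D}\la_d(x)v_d=|F|\,x.
\end{equation}

For $J\subset D$, let $E_J$ be the span of the $v_d$ with $d\in J$. Its dimension is the \emph{rank} of $J$. Let $F_J$ be the stabilizer of $J$, let $p_J$ be orthogonal projection to $E_J^\perp$, and put
\[ Z_J=\sum_{d\in J}[0,v_d]. \]
A \emph{face of $J$} is a pair $\sigma=(I,S)$ such that, for some $x\in V$,
\[ I=\{d\in J:\la_d(x)=0\},\qquad S=\{d\in J:\la_d(x)>0\}. \]
We then call $I$ \emph{closed in $J$}, and the rank of $\sigma$ is that of $I$. The faces of the zonotope $Z_J$ are the sets $v(S)+Z_I$. For fixed $I$, they correspond to the vertices $p_Iv(S)$ of the polytope $p_IZ_J$. Let $C_\sigma$ be the tangent cone of that polytope at that vertex.

\paragraph{2.5. Arrangements.} Consider a locally finite arrangement in $E_J$ consisting, for each $d\in J$, of some level sets of $\la_d$, which carry the label $d$. Hyperplanes with different labels may coincide. Let $J(x)$ be the set of labels of the hyperplanes through $x$. The \emph{position} of $x$ is a vector $z(x)\in\Z^J$ whose $d$th coordinate increases by one across each hyperplane labelled $d$, and takes the smaller value on the hyperplane.

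The \emph{cells} $v(z(x))+Z_{J(x)}$ are the subdifferentials of a convex piecewise linear function. They therefore form a face-to-face tiling of a convex region $R$, dual to the arrangement. A \emph{stratum} $\Phi$ is a nonempty intersection of hyperplanes, or the whole space. Let $I(\Phi)$ be the set of labels of the hyperplanes containing $\Phi$. Applying the same fact to the arrangement induced on $\Phi$, we see that $p_{I(\Phi)}$ carries the cells of the points of $\Phi$ to a tiling of $p_{I(\Phi)}R$.

We need three kinds of arrangement.

\begin{itemize}
\item[(a)] Choose lifts $\ga_g\in\pi$ of the elements $g\in F$, and put $\alpha_{(g,i)}=\la_i\circ\ga_g^{-1}$. Let $\cA$ be the arrangement $\alpha_d\in\Z$ in $V$, with $z_d=\lceil\alpha_d\rceil$. After adding integers to the $\alpha_d$, some chamber has position $0$. The map $\alpha\colon V\to\R^D$ is equivariant for a homomorphism
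\[ \theta\colon\pi\longrightarrow\Z^D\rtimes F, \]
and $\theta(u)=(\la_d(u))_d$ for $u\in L$. Here $R=V$.

\item[(b)] Let $\cB_J$ be the arrangement $\la_d\in\Z$, $d\in J$, in $E_J$, with $z_d=\lceil\la_d\rceil$. It is preserved by $F_J$ and by the lattice $L_J=\{x\in E_J:\la_d(x)\in\Z\text{ for all }d\in J\}$. Here $R=E_J$. Modulo $L_J$, exactly one cell has label set $J$.

\item[(c)] Given $c\ge1$, choose real numbers $\beta_1,\dots,\beta_c$ that are linearly independent over $\Q$. Let $\cC_J$ be the arrangement $\la_d\in\{\beta_1,\dots,\beta_c\}$, $d\in J$, in $E_J$, with $0\le z_d\le c$. Here $R=cZ_J$.
\end{itemize}

\section{Proof of Theorem \ref{Main}}

We prove the theorem modulo Lemma \ref{Fill}, whose proof is postponed to Section \ref{FillSect}.

\paragraph{1. Systems of cells.} A \emph{system of level $j$} consists of $E_J$--spaces $X_J$ for $J\subset D$, an action of $F$ with $fX_J=X_{fJ}$, and a morphism $i_\sigma\colon X_I\to X_J$ for each face $\sigma=(I,S)$ of $J$. The $i_\sigma$ are closed embeddings, compatible with $F$ and with composition of faces. Let $X_I^\circ$ be the complement in $X_I$ of its proper faces. We require the following.

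\begin{itemize}
\item[(S1)] Each $X_I^\circ$ is an $E_I$--manifold, and $X_J$ is the disjoint union of the sets $i_\sigma(X_I^\circ)$. Near each point of $X_I^\circ$, the map $i_\sigma$ extends to an isomorphism from an open subset of $X_I^\circ\ltimes C_\sigma$ onto an open subset of $X_J$, matching the faces of $C_\sigma$ with the corresponding faces of $X_J$.

\item[(S2)] If $J$ has rank at most $j$, then $X_J$ has no ideal points.

\item[(S3)] For each $I$ of rank at most $j$, there is a finite union $A_I\times[h,\infty)$ of toral cusps of $X_I^\circ$. The group $\Z^D$ acts on this union by automorphisms, and together with $F$ this gives an action of $\Z^D\rtimes F$ on $\bigsqcup A_I$. The space $X_J$ is the union of a compact set and the disjoint \emph{prisms}
\[ A_I\times s\,p_IZ_J\times[h,\infty), \]
one for each $I$ that is closed in $J$ and has rank at most $j$. The coordinates are those of 2.2, and $s$ is a positive integer, depending only on the rank of $I$, with $s\,p_Iv_d\in L_0$ for all $d$. On prisms, $F$ acts diagonally, and the map of a face $(J',S)$ is
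\begin{equation}\label{Twist}
(a,w,t)\longmapsto(S\cdot a,\;w+s\,p_Iv(S),\;t).
\end{equation}
\end{itemize}

The local extensions in (S1) are unique, since developing maps are locally injective. Note that $\Z^D$ acts only on the cusps of $X_I$, and that this action need not extend to $X_I$.

A component of $A_I$ has \emph{period} $\mu$ if its stabilizer in $\Z^D$ is $\mu\Z^D$, and this stabilizer acts trivially on the cusp and its bundle. A system is \emph{periodic} if every component of every $A_I$ has a period.

Let $\cT$ be one of the arrangements of 2.5. Take a copy of $X_I$ for each cell with label set $I$, and glue these copies by the face maps. Call the result $X(\cT)$.

\begin{lemma}\label{Assemble}
If $R=E_J$, then $X(\cT)$ is an $E_J$--manifold. In all cases the prisms assemble into the disjoint sets
\[ A_{I(\Phi)}\times s\,p_{I(\Phi)}R\times[h,\infty), \]
indexed by the strata $\Phi$ of codimension at most $j$. A symmetry of $\cT$ that acts on positions by $(z,f)\in\Z^D\rtimes F$ acts on $X(\cT)$. On the set indexed by $\Phi$ it is given by
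\begin{equation}\label{Action}
(a,w,t)\longmapsto\bigl((z,f)\cdot a,\;fw+s\,p_{fI(\Phi)}v(z),\;t\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Around an interior cell with label set $I$, the cones $C_\sigma$ of the adjacent cells form a complete fan in $E_J\cap E_I^\perp$. So the first claim follows from (S1).

The prisms of the cell of $x$ correspond to the strata $\Phi$ through $x$ of codimension at most $j$. On the prism for $\Phi$, use the coordinates
\[ \bigl(z(x)\cdot a,\;w+s\,p_{I(\Phi)}v(z(x)),\;t\bigr). \]
The face $(I,S)$ of this cell has position $z(x)+S$. Hence in the new coordinates the maps \eqref{Twist} are inclusions. The second claim now follows from 2.5, and \eqref{Action} follows by substitution.
\end{proof}

\paragraph{2. Fillings.} Consider a system of level $j-1$, and let $I$ have rank $j$. By (S2) and (S3), the ideal points of $X_I$ form a compact subset of $X_I^\circ$. Choose an $F$--invariant family of open collars $O_I$ of these sets, disjoint from the prisms. Let $B_I$ be the frontier of $O_I$, a closed smooth hypersurface.

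A \emph{filling} is an $E_I$--manifold $Y_I$ with boundary $B_I$ that continues the structure of $X_I\smallsetminus O_I$ across $B_I$. It must have no ideal points, and must be compact apart from finitely many toral cusps. It may have components without boundary.

\begin{lemma}\label{Fill}
For a periodic system of level $j-1\ge0$ and any invariant choice of collars, there is an $F$--equivariant family of fillings $Y_I$. Moreover, $Y_I$ embeds equivariantly in a finite $E_I$--manifold $M_I$ without ideal points.
\end{lemma}

The next lemma inserts fillings into all the higher cells at once. It includes the case $j=0$, where we start with all $X_J$ empty.

\begin{lemma}\label{Insert}
Suppose given a system of level $j-1$, sufficiently thin collars, and an $F$--equivariant family of fillings $Y_I$. Suppose also that $\Z^D$ acts on the union $A_I\times[h,\infty)$ of the cusps of $Y_I$, compatibly with $F$. Then there is a system of level $j$ with these cusp data in rank $j$, and with the same cells and cusp data as before in lower ranks.
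\end{lemma}

\begin{proof}
By (S1) and 2.3, if the collars are thin then the tubes $\overline O_I\ltimes C_\sigma$ embed disjointly in $X_J$, as $\sigma=(I,S)$ runs over the faces of rank $j$. Each avoids the prisms and meets only the faces containing $\sigma$.

Enlarge $h$ so that the cusps of $Y_I$ avoid $B_I$, and let $Y_I^{c}$ be $Y_I$ minus $A_I\times(h,\infty)$. Choose $s$ large, with $s\,p_Iv_d\in L_0$ for all $I$ of rank $j$ and all $d$. Then the closed balls of radius $h$ about the vertices of each $s\,p_IZ_J$ are disjoint, and each meets only the faces through its center. The new $X_J$ is the union of
\begin{itemize}
\item[(1)] the old $X_J$ with the tubes $O_I\ltimes C_\sigma$ removed;
\item[(2)] a tube $Y_I^{c}\ltimes C_\sigma$ for each face $\sigma=(I,S)$ of rank $j$;
\item[(3)] for each $I$ of rank $j$ that is closed in $J$, the set of
\[ (a,w,t)\in A_I\times s\,p_IZ_J\times[0,\infty) \]
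such that $|w-s\,p_Iv(S)|^2+t^2\ge h^2$ for every face $(I,S)$.
\end{itemize}
Glue (2) to (1) along $B_I\ltimes C_\sigma$. By 2.2, the part of (2) lying over $A_I\times\{h\}$ is
\[ \{(a,w,t):w\in C_\sigma,\ |w|^2+t^2=h^2\}, \]
and (2) lies on its inner side. Glue this part to (3) by \eqref{Twist}. These gluings respect the $E_J$--structures, because the translation in \eqref{Twist} lies in $\Ga_0\cap G_{E_J}$.

For a face $(J',S')$ of $J$, define the face map to be the old one on (1), the inclusion of a face of $C_\sigma$ on (2), and \eqref{Twist} on (3). A face $(I,S)$ of $J'$ becomes the face $(I,S'+S)$ of $J$, and $S'\cdot(S\cdot a)=(S'+S)\cdot a$. So these maps agree along the gluings and are compatible with composition. They are also compatible with $F$.

On (2) and (3), the new space is locally a convex polyhedron whose facets have the same normals as those of $Z_J$. This gives (S1). If $J$ has rank $j$, the new $X_J$ is $(X_J\smallsetminus O_J)\cup Y_J$, which gives (S2). Finally, (2) is compact, and (3) is the union of a compact set and a prism. This gives (S3).
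\end{proof}

\paragraph{3. Permuting the new cusps.} We could let $\Z^D$ act trivially on the cusps of the fillings. However, an element of $\pi$ that preserves a stratum would then be able to preserve one of these cusps, and the quotient cusp need not be a torus. The next proposition lets us prevent this.

\begin{prop}\label{Raise}
Let $j\ge1$ and $\mu\ge1$, and put $c=|F|\mu^{|D|}$. Any periodic system of level $j-1$ gives rise to a periodic system of level $j$ with these properties.
\begin{itemize}
\item[(a)] Every cusp in rank $j$ has period $\mu$.
\item[(b)] In each lower rank, the new sets $A_I$ are disjoint unions of copies of old ones, on which $z\in\Z^D$ acts as $cz$ did before.
\item[(c)] The $F$--spaces $X_\es$ and $A_\es$ are unchanged.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Subdivision.} Put $X_J^\sharp=X(\cC_J)$. For a face $(I,S)$ of $J$, adding $cS$ to positions identifies the cells of $\cC_I$ with the cells tiling the corresponding face of $cZ_J$. This defines face maps. The group $F$ acts because the $\beta_i$ do not depend on the label.

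Consider a cell with label set $I'$ in the interior of the face $\sigma=(I,S)$ of $cZ_J$. The cones of the adjacent cells fit together to form $(E_I\cap E_{I'}^\perp)\times C_\sigma$. Thus (S1) holds, and (S2) is inherited.

Let $P_I$ be the set of vertices of $\cC_I$. A stratum of $\cC_J$ has the form $x+(E_J\cap E_I^\perp)$ for a unique $I$ closed in $J$ and a unique $x\in P_I$. Lemma \ref{Assemble} therefore gives (S3), with scale $cs$ and
\[ A_I^\sharp=\bigsqcup_{x\in P_I}A_{I(x)}, \]
where $z$ acts as $cz$. So $X^\sharp$ is a periodic system of level $j-1$ satisfying (b) and (c).

Apply Lemma \ref{Fill} to the original system. Take the collars so thin that their unions in the $X_I^\sharp$ are thin enough for Lemma \ref{Insert}. For $I$ of rank $j$, we obtain a filling
\[ Y_I^\sharp=\bigsqcup_{x\in P_I}Y_{I(x)}. \]

\emph{Divisibility.} Each $x\in P_I$ can be written uniquely as $\sum\beta_ix_i$, with the $x_i$ rational vectors of $E_I$. By linear independence, $\la_d(x)=\beta_i$ if and only if $\la_d(x_{i'})=\delta_{ii'}$ for all $i'$. Permuting the $x_i$ cyclically thus defines an action of $\Z/c\Z$ on $P_I$. This action preserves $I(x)$ and commutes with $F_I$. It is free, since $I(x)$ is nonempty.

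Fix $I'\subset I$ of rank $j$, and put
\[ F'=F_I\cap F_{I'},\qquad P'=\{x\in P_I:I(x)=I'\},\qquad U=(\Z/\mu\Z)^D. \]
For every subgroup $K<F'$, the number $|P'^K|$ of fixed points is divisible by $c=|F||U|$. As $U^K$ is a subgroup of $U$, the ratio $|P'^K|/|U^K|$ is an integer divisible by $|F'|$.

We use two facts about the Burnside ring \cite[Chapter 1]{tD}. A finite $F'$--set is determined by its numbers of fixed points. Also, every conjugation invariant function from subgroups to $|F'|\Z$ is the fixed point function of a difference of finite $F'$--sets. Hence there are finite $F'$--sets $Q_\pm$ with
\begin{equation}\label{Burnside}
P'\sqcup(U\times Q_-)\cong U\times Q_+.
\end{equation}
For one $I'$ in each $F_I$--orbit, add to $Y_I^\sharp$ the manifold
\[ F_I\times_{F'}(U\times Q_-\times M_{I'}). \]
The result is still a filling. We do this for one $I$ in each $F$--orbit, and transport it by $F$.

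Let $T$ be the union of the cusps of $Y_{I'}$, and $T'$ the union of the remaining cusps of $M_{I'}$. By \eqref{Burnside}, the cusps contributed by $I'$ now form the $F'$--space
\[ (P'\times T)\sqcup\bigl(U\times Q_-\times(T\sqcup T')\bigr)\cong U\times\bigl((Q_+\times T)\sqcup(Q_-\times T')\bigr). \]
Since $U$ is an $F$--set, the factor $U$ survives induction from $F'$ to $F$. Let $\Z^D$ act by translation on this factor. The action is compatible with $F$, and every cusp has period $\mu$. Lemma \ref{Insert} completes the proof.
\end{proof}

\paragraph{4. Matching the ends of the lines.} Put $m=9|F|$. Define integers by descending recursion:
\[ \mu_n=m,\qquad c_j=|F|\mu_j^{|D|},\qquad \mu_{j-1}=c_j\mu_j. \]
They are all odd when $|F|$ is odd. Put $U_0=(\Z/\mu_0\Z)^D$, and let
\[ \Omega=(\{*\}\sqcup U_0)\times\Z/k\Z. \]
The group $\Z^D\rtimes F$ acts on $\Omega$: it acts affinely on $U_0$, and fixes $*$ and the second coordinate. We partition $\Omega$ into ordered pairs, invariantly under $F$.

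\emph{Suppose $k$ is odd}, so that $|F|$ is odd. No element of $F$ sends a nonzero $x\in U_0$ to $-x$, since taking an odd power would give $x=-x$. So there is an $F$--invariant set $U_0^+$ containing exactly one element of each pair $\pm x\ne0$. Take the pairs
\[ \bigl((*,i),(0,i)\bigr),\qquad \bigl((x,i),(-x,i+1)\bigr)\quad(x\in U_0^+). \]

\emph{Suppose $k$ is even.} Pair $(*,i)$ with $(0,i+1)$. If $x\in U_0$ has order $m$, pair $(x,2i)$ with $(x,2i+1)$. For all other nonzero $x$, pair $(x,2i)$ with $(x,2i-1)$. In each pair, put the element with even second coordinate first.

Let $Y_\es$ consist of one copy of the line $\Hy_0$ for each pair, so that its set of ends is $\Omega$. The group $F$ permutes the lines. When $k$ is odd, $\tau$ identifies the two ends of $\Hy_0$, so all ends are identified with one standard ray. When $k$ is even, $\Z^D$ preserves the set of first ends and the set of second ends, and $\tau$ is not needed. In both cases $\Z^D\rtimes F$ acts on the cusps of $Y_\es$ through its action on $\Omega$.

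Lemma \ref{Insert} gives a system of level $0$ with $A_\es=\Omega$. The points $(*,i)$ have period $1$, and the others have period $\mu_0$. Apply Proposition \ref{Raise} with $\mu=\mu_j$ for $j=1,\dots,n$. We reach a system of level $n$ in which the $k$ points $(*,i)$ have period $1$, and every other component of every $A_I$ has period $m$.

\paragraph{5. Proof of Theorem \ref{Main}.} Form $X(\cA)$ from this system. The group $\pi$ is torsion free, so it permutes the cells freely, and it has finitely many orbits of cells. By (S2) and Lemma \ref{Assemble}, the quotient $X(\cA)/\pi$ is a complete hyperbolic manifold of finite volume. Its holonomy lies in $\Ga$, so each of its components finitely covers $\Hy/\Ga$.

The cusps correspond to the $\pi$--orbits of pairs $(\Phi,A)$, where $\Phi$ is a stratum of $\cA$ and $A$ is a component of $A_{I(\Phi)}$. The cross section is the quotient of $A\times E_{I(\Phi)}^\perp$ by the stabilizer of the pair.

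If $\Phi=V$ and $A=(*,i)$, the stabilizer is $\pi$. By \eqref{Action}, its action is conjugate to the given action on $V$ by the map $x\mapsto s\,v(\alpha(x))$. This map is a similarity by \eqref{Scalar}. We obtain $k$ cusps with cross section similar to $N$.

Every other $A$ has period $m$. Suppose that $\ga\in\pi$ stabilizes $(\Phi,A)$, and let $e$ be the order of its image in $F$. Then $\ga^e\in L$ stabilizes $A$, so $\theta(\ga^e)\in m\Z^D$. The $\la_d$ generate $\mathrm{Hom}(L,\Z)$, so $\ga^e$ is translation by $mu$ for some $u\in L$. The linear part of $\ga$ fixes $u$. Hence the composite of $\ga$ with translation by $-(m/e)u$ has finite order, and is therefore trivial. Thus $\ga\in L$. It acts trivially on $A$ and by a translation on $E_{I(\Phi)}^\perp$, so the cross section is a torus.

It remains to place the $k$ cusps in one component. The lines over the chamber of position $0$ join the cusps of any two paired points of $\Omega$. The $L$--orbit of $0\in U_0$ is the subgroup $(\mu_0/m)\theta(L)$, which is isomorphic to $L/mL$. It contains elements of order $m$ and of order $3$, together with their negatives. In either matching, it follows that the cusps of $(0,i)$ and $(0,i+1)$ lie in the same component. So all the cusps $(*,i)$ lie in one component $M$.

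If $k$ is even, then $G=\Ga_0$, and the holonomy of $M$ lies in $\Ga_0F$. This group preserves orientation when $N$ is orientable. \qed

\section{Proof of Lemma \ref{Fill}}\label{FillSect}

\paragraph{1. A relative Selberg lemma.} We must enlarge a geometrically finite group to a lattice without creating torsion or new kinds of cusps. The argument combines a use of retractions as in Long--Reid \cite{LR3} with the idea from \cite{McR} of separating unipotent from semisimple elements by congruences.

We need the following case of a theorem of Chevalley \cite{Che}. If $\varepsilon$ is an algebraic unit of infinite order, then there is an odd integer $q$ such that $\varepsilon^a\equiv1\pmod q$ only for even $a$.

\begin{prop}\label{Selberg}
Let $E\ne0$. Suppose that $\La<G_E$ acts freely on $\Hy_E$, is geometrically finite, and has all its parabolic elements in $\Ga_0$. Then $\La$ is separable in $G_E$. It lies in a torsion free, finite index subgroup $\Delta<G_E$ whose parabolic elements all belong to $\Ga_0$.
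\end{prop}

\begin{proof}
A retract of a residually finite group is separable. So the case $G=\Ga_0$ follows from Theorem \ref{Retract}.

Otherwise, let $G^+=(\Ga_0\cap G_E)\times\langle\tau^2\rangle$, a subgroup of index two in $G_E$. The group $\La^+=\La\cap G^+$ is the graph of a homomorphism $\chi\colon\La'\to\langle\tau^2\rangle$. Here $\La'<\Ga_0$ is geometrically finite, and $\chi$ kills its parabolic elements. Theorem \ref{Retract} gives a retraction $\rho\colon\Ga_1\to\La'$, with $\Ga_1$ of finite index in $\Ga_0\cap G_E$. Then $\La^+$ is a retract of the graph of $\chi\rho$, which has finite index in $G_E$. So $\La^+$ is separable, and hence so is $\La$.

There are finitely many conjugacy classes of maximal parabolic subgroups in $\Ga_1$, and these subgroups are abelian. If the image of one under $\rho$ contains a loxodromic element, then that image is infinite cyclic. Let $g_1,\dots,g_l$ generate these cyclic images, up to conjugacy. Each $g_i$ has an eigenvalue that is a real algebraic unit greater than $1$. By Chevalley's theorem, there is an odd $q$ such that every $g_i$ has even order modulo $q$. Put
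\[ \Ga_2=\{\ga\in\Ga_1:\ga\equiv\rho(\ga)\pmod q\}. \]
This subgroup has finite index and contains $\La'$.

A parabolic $\ga\in\Ga_2$ is unipotent, so it has odd order modulo $q$. If $\rho(\ga)$ is conjugate to $g_i^a$, then $a$ must be even. Otherwise $\rho(\ga)$ is parabolic or trivial. In every case $\chi\rho(\ga)=1$. Hence the graph $\Delta_2<G^+$ of $\chi\rho|_{\Ga_2}$ is torsion free, contains $\La^+$, and has all its parabolic elements in $\Ga_0$.

Let $\Delta^+$ be the intersection of the at most two $\La$--conjugates of $\Delta_2$, and put $\Delta=\Delta^+\La$. Then $\Delta\cap G^+=\Delta^+$. If $\delta\in\Delta$ is not in $G^+$, then $\delta^2\in\Delta^+$ maps to $\tau^2\ne1$ in $G/\Ga_0$. So $\delta^2$ is neither torsion nor parabolic, and the same holds for $\delta$.
\end{proof}

\paragraph{2. Proof of Lemma \ref{Fill}.} We induct on $|J|$ among the sets $J$ of rank $j$. Along with the filling $Y_J$, we construct a manifold $W_J$ with boundary $B_J$ that lies on the opposite side: near $B_J$ it agrees with $X_J\smallsetminus O_J$. Like $Y_J$, it will have no ideal points and will be compact apart from toral cusps. We can then take $M_J=W_J\cup Y_J$. It suffices to treat one $J$ in each $F$--orbit, equivariantly under $F_J$.

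Put $E=E_J$, and consider
\[ X=X(\cB_J)/L_J. \]
By Lemma \ref{Assemble}, this is an $E$--manifold with an action of $F_J$, and it is compact outside its cusps. The system is periodic, so an element of $L_J$ that preserves a component of some $A_I$ acts trivially on it. By \eqref{Action} and 2.2, the cusps are toral. Thus $X$ is a finite $E$--manifold.

Remove the collars from its cells of rank $j$, and call the result $X'$. The boundary of $X'$ consists of exactly one copy of $B_J$, together with copies of $B_I$ for various $I\subsetneq J$ of rank $j$.

We claim that $X'$ embeds equivariantly in a finite $E$--manifold $\widehat X$ without ideal points. Take a component of $X$, with holonomy group $\La$ and stabilizer $F_0<F_J$. Let $K$ be the corresponding component of $X'$ with its cusps cut off at height $h$. It is compact and connected. By Proposition \ref{Selberg} and Scott's criterion \cite{Sco}, a neighborhood of $K$ embeds in $\Hy_E/\Delta$ for some $\Delta$ as in that proposition.

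The lifts of the elements of $F_0$ form a subgroup of $G_E\rtimes F_0$ in which $\La$ is normal with quotient $F_0$. Replace $\Delta$ by the intersection of its finitely many conjugates under this subgroup. Then $F_0$ acts on $\Hy_E/\Delta$, and the embedding is equivariant.

The cusps that were cut off cover cusps of $\Hy_E/\Delta$. Their cross sections embed disjointly, so the cusps do too. They avoid the interior of $K$, which is connected and lies outside them near their cross sections. Doing this for one component in each $F_J$--orbit proves the claim.

Let $Y'$ be the closure of $\widehat X\smallsetminus X'$. It has the same boundary as $X'$. For each boundary copy of $B_I$ with $I\subsetneq J$, the induction provides $Y_I$ and $W_I$. Attach the $Y_I$ to $X'$ to obtain $W_J$, and attach the $W_I$ to $Y'$ to obtain $Y_J$. Both constructions are $F_J$--equivariant, and both leave exactly $B_J$ as boundary. When $|J|=j$ there is nothing to attach, and this starts the induction. \qed

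\section{Geometric applications}

\paragraph{1. Proofs of Corollaries \ref{Odd} and \ref{Dense}.} The $F$--invariant quadratic forms on $L\otimes\R$ form a vector space defined over $\Q$. Hence the rational ones are dense among the positive definite ones, as was used in \cite{LR2,McR}. So every closed flat manifold is diffeomorphic to a rational one, and the rational similarity classes are dense. With Theorem \ref{Main}, this gives Corollary \ref{Odd} and the density statement.

Now suppose that $N$ is a cusp cross section of an arithmetic hyperbolic manifold $M'$. Its commensurability class is defined by a rational quadratic form. Splitting off a hyperbolic plane at the cusp shows that this form is similar to the one in 2.1, built from the induced metric on $N$. Thus $M'$ is commensurable with $\Hy/\Ga$, and hence with the manifold $M$ of Theorem \ref{Main}. \qed

\paragraph{2. Orientability.} The signature of an oriented hyperbolic $4$--manifold of finite volume is, up to sign, the sum of the $\eta$--invariants of its cusp cross sections \cite{LR1}. Flat tori have $\eta=0$, while the flat $3$--manifold with holonomy $\Z/3\Z$ has nonintegral $\eta$--invariant (see \cite{Mar}). For this $N$ and $k=1$, the manifold $M$ cannot be orientable. Its orientation cover has two cusps of type $N$, with opposite orientations.

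\section{Final remarks}

\paragraph{1. Holonomy of even order.} We have not answered Question 1 for holonomy of even order. Over a vertex of the tiling of $N$, each cusp of type $N$ uses one end of a line, and each torus cusp uses a multiple of $|F|$ ends. So when $|F|$ is even, the construction forces $k$ to be even. This is a limitation of the construction, and we know of no corresponding obstruction for nonorientable $M$.

\paragraph{2. The tori.} Theorem \ref{Main} does not produce one-cusped manifolds, and it gives no bound on the number of torus cusps. By \cite{Sto}, removing them in high dimensions would require leaving the class of arithmetic manifolds.

\end{document}
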